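\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\mmw}{mmw}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{An Exponential Tradeoff Between Cycles and Complexity in Graphical Models for Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphical model with cycles can be far less complex than any cycle-free model for the same code. Halford and Chugg quantified this effect with the tree-inducing cut-set bound, by which an $r^{th}$-root complexity reduction requires $r(r-1)/2$ cycles. This work shows that the true requirement is exponential in $r$.

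If a code has a $q^m$-ary graphical model with $N$ cycles, then its minimal tree complexity is shown to be at most $m(1+\log_2(N+1))$. This implies the tree-inducing cut-set bound for all parameters. The bound is then sharpened to $(1+o(1))m\log_3N$, and is shown to be optimal up to a constant factor for every $q$ and $m$. An $r^{th}$-root reduction thus always requires $3^{r-o(r)}$ cycles, and for some codes $2^{O(r)}$ cycles suffice. The corresponding bound for a fixed graph is also studied, and is shown to be governed by the maximum matching width.
\end{abstract}

\section{Introduction}
Message passing on a cycle-free graphical model decodes a code optimally, but the cycle-free models of good codes are very complex. Models with cycles give up optimality in exchange for smaller alphabets and simpler constraints \cite{WLK,Fo01}. The first precise account of this exchange was the square-root bound, which limits the gain that a tail-biting trellis can draw from its single cycle \cite{CFV}.

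Halford and Chugg \cite{HC} took up the problem for arbitrary topologies. They measured a model by an integer $m$ which bounds both its hidden variables and its local constraints, and a code $\C$ by the least value $t(\C)$ of this integer over cycle-free models. They asked two questions:
\begin{itemize}
\item How many cycles are needed to reach a prescribed complexity $m$?
\item How low can the complexity be with a prescribed number $N$ of cycles?
\end{itemize}
Their main theorem, the tree-inducing cut-set bound (TI-CSB), states that
\begin{equation}\label{ticsb}
t(\C)\leq mX_T,
\end{equation}
where $X_T-1$ is the dimension of the cycle space of the model. The resulting answer to both questions is that $N$ grows at least quadratically with $t(\C)/m$.

Later work has concerned other graph parameters. Kashyap \cite{Ka1,Ka2} connected tree realizations with treewidth and branchwidth, and bounded the gain available on a graph by a variant of its treewidth. Width bounds for sparse graphs, due to Fomin and H{\o}ie \cite{FH} and recently improved by Gaspers \cite{Ga}, lower the constant in (\ref{ticsb}) but remain linear in $X_T$. Since $X_T$ can be of order $\sqrt N$, they do not change the quadratic answer. The polynomial grid-minor theorem \cite{CC} does change it, but bounds treewidth only by a power of $\log N$. Related cycle-counting results include those of Aldred and Thomassen \cite{AT} for $3$-connected cubic graphs. No earlier bound linear in $\log N$ is known to the author.

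This work settles both questions up to a constant factor in $\log N$. Section \ref{sec_back} fixes notation. Section \ref{sec_comp} reviews the complexity measure and gives a bound for each fixed graph, together with codes that attain it. The main results are in Section \ref{sec_trade}. It is first shown that
\begin{equation}\label{main}
t(\C)\leq m\bigl(1+\log_2(N+1)\bigr),
\end{equation}
which implies (\ref{ticsb}) because $N+1\leq2^{X_T-1}$. The leading term is then reduced to $m\log_3N$. Finally, for every $q$ and $m$, codes are constructed with $t(\C)\geq\frac2{27}m\log_2N-O(m)$. The best constant is not determined. Section \ref{sec_conc} lists open problems, and the appendix contains the longest proof.

\section{Background}\label{sec_back}
\subsection{Codes and State Dimensions}
A code is a subspace $\C\subseteq\F_q^I$, with length $n(\C)$ and dimension $k(\C)$. For $J\subseteq I$, let $\C_{|J}$ be the projection onto $J$ and $\C_J$ the subcode supported on $J$. The \textit{state dimension} at $J$ is
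\begin{align}
\lambda_\C(J)&=k(\C)-k(\C_J)-k(\C_{I\setminus J})\nonumber\\
&=k(\C_{|J})+k(\C_{|I\setminus J})-k(\C).
\end{align}
It is the dimension of the intersection of the spans of the generator matrix columns inside and outside $J$. It is subadditive, is unchanged by complementing $J$, and satisfies
\begin{equation}\label{wolf}
\lambda_\C(J)\leq\min\bigl(k(\C),n(\C)-k(\C)\bigr).
\end{equation}

\subsection{Graph Theory}
Graphs may have parallel edges but no loops; standard facts can be found in \cite{Di}. Cycles are counted as subgraphs, and two parallel edges form a cycle. A graph is \textit{$2$-connected} if it is connected and has at least two edges and no cut vertex. A \textit{theta} consists of three internally disjoint paths between two vertices.

Write $N(G)$ for the number of cycles in $G$, $N(G,e)$ for the number through an edge $e$, and $P_G(x,y)$ for the number of paths from $x$ to $y$. A connected graph has tree-inducing cut size $X_T=|E|-|V|+2$ \cite{HC}. Its cycles are nonzero elements of a binary space of dimension $X_T-1$, so that
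\begin{equation}\label{cyclespace}
N(G)+1\leq2^{X_T-1}.
\end{equation}

For a set $A$ of edges, $\partial A$ is the set of vertices incident with edges both inside and outside $A$. For a set $X$ of vertices, an edge \textit{crosses} $X$ if exactly one of its ends lies in $X$. The least number of vertices which meet every crossing edge is denoted $\tau_G(X)$. By K\"onig's theorem, this is also the size of a largest matching of crossing edges.

A \textit{cubic tree} on a set has its leaves labeled by that set and all other nodes of degree three. Each tree edge \textit{displays} a partition into two parts, and each internal node a partition into three. Minimizing over cubic trees the largest value on a displayed part defines:
\begin{itemize}
\item the branchwidth $\bw(G)$, from $|\partial A|$ on $E(G)$;
\item the maximum matching width $\mmw(G)$ \cite{Va}, from $\tau_G$ on $V(G)$, taken to be at least $1$;
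\item the branchwidth $\sigma(\C)$ of a code (cf. \cite{Ka1}), from $\lambda_\C$ on $I$.
\end{itemize}
A cubic tree with at least two leaves has an edge with at least a third of the leaves on each side. The same holds for any set of at least two marked leaves.

\subsection{Graphical Models of Codes}
A \textit{graphical model} is a normal realization \cite{Fo01} on a connected graph. Each coordinate is a $q$-ary visible variable on a half-edge, and each edge carries a hidden variable taking values in a vector space over $\F_q$. Each vertex $v$ carries a linear local constraint code $\C_v$ on its incident variables. The configurations satisfying all constraints form the behavior $\mathfrak B$, whose projection onto $I$ is $\C$.

\section{The Complexity of Graphical Models}\label{sec_comp}
\subsection{$q^m$-ary Models and Minimal Tree Complexity}
\begin{definition}[\cite{HC}]
Let $m\geq1$. A graphical model is \textit{$q^m$-ary} if every hidden variable has dimension at most $m$ and every local constraint satisfies
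\begin{equation}\label{local}
\min\bigl(k(\C_v),n(\C_v)-k(\C_v)\bigr)\leq m.
\end{equation}
The \textit{minimal tree complexity} $t(\C)$ is the least $m$ for which $\C$ has a cycle-free $q^m$-ary model.
\end{definition}

In \cite{HC}, a local constraint may also be a Cartesian product of codes satisfying (\ref{local}). In this work, each factor of such a product is drawn as a vertex of its own. Section \ref{sec_prod} shows that this convention is necessary, since a product vertex can conceal an arbitrary graph, and that the TI-CSB is recovered however products are treated.

\subsection{Two Basic Properties}
The first property is a variant of the Cut-Set Bound \cite{WLK} and of Kashyap's Vertex-Cut Bound \cite{Ka2}.

\begin{lemma}\label{lem_cut}
Let $\G$ be a $q^m$-ary model for $\C$.
\begin{enumerate}
\item[(a)] Divide the edges and half-edges into two classes, and let $J$ index the half-edges in the first. If $b$ vertices meet both classes, then $\lambda_\C(J)\leq mb$.
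\item[(b)] If $J$ indexes the half-edges at the vertices in $X$, then $\lambda_\C(J)\leq m\,\tau_\G(X)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
At each of the $b$ vertices, consider the local codewords which remain codewords when either class is set to zero. By (\ref{wolf}) and (\ref{local}), they form a subspace of codimension at most $m$. Imposing these $b$ conditions gives a subspace of $\mathfrak B$ of codimension at most $mb$. Its configurations remain valid when either class is set to zero, so it projects into $\C_J\times\C_{I\setminus J}$. This proves (a).

For (b), let $S$ be a smallest set meeting all crossing edges. Put in the first class the edges and half-edges which have all their ends in $X$ or have an end in $X\setminus S$. Only vertices of $S$ can then meet both classes.
\end{IEEEproof}

\begin{lemma}\label{lem_tree}
Suppose that the coordinates of $\C$ label distinct leaves of a cubic tree, other leaves being unlabeled. If $u\geq1$ and every internal node displays a partition $(J_1,J_2,J_3)$ of $I$ with
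\begin{equation}
\tfrac12\bigl(\lambda_\C(J_1)+\lambda_\C(J_2)+\lambda_\C(J_3)\bigr)\leq u,
\end{equation}
then $t(\C)\leq u$.
\end{lemma}
\begin{IEEEproof}
Any tree supports a realization in which the hidden variable on an edge displaying $J$ has dimension $\lambda_\C(J)$ \cite{Fo01,Fo03}. In this realization, an internal constraint has length at most $2u$ and a leaf constraint has length at most $2$. Hence (\ref{local}) holds with $m=\lfloor u\rfloor$. Subadditivity gives $\lambda_\C(J_i)\leq u$ for each $i$, which bounds the hidden variables.
\end{IEEEproof}

\subsection{The Best Bound for a Fixed Graph}
Denote by $G^+$ the graph obtained by attaching a pendant vertex to each vertex of $G$.

\begin{theorem}\label{thm_mm}
If $\C$ has a $q^m$-ary model on $\G$, then
\begin{equation}\label{mm}
\sigma(\C)\leq m\cdot\mmw(\G).
\end{equation}
For every connected bipartite graph $G$ with an edge, every $m$, and all sufficiently large $q$, equality holds for some $q^m$-ary model on $\G=G^+$.
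\end{theorem}
\begin{IEEEproof}
Take an optimal cubic tree on $V(\G)$ and replace each leaf by a tree on the visible variables at that vertex. Lemma \ref{lem_cut}(b) bounds the old tree edges and Lemma \ref{lem_cut}(a) the new ones, giving (\ref{mm}).

Let $G$ have vertex classes $U$ and $W$. Choose a $U\times W$ matrix $g$, supported on the edges of $G$, in which the rank of every submatrix is the size of a largest matching between its rows and columns. This requires only that finitely many nonzero polynomials not vanish \cite{Ed}, and so is possible for large $q$. Let $\xi_u\in\F_q^m$ be free for $u\in U$, and set $\xi_w=\sum_ug_{uw}\xi_u$ for $w\in W$. Each vertex $v$ passes $\xi_v$ to its pendant vertex, which encodes it into $3m$ visible variables with a $[3m,m]$ Reed-Solomon code. The constraints on $W$ have redundancy $m$ and all others have dimension $m$, so the model is $q^m$-ary.

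Suppose that $J$ contains at least $m$ coordinates of each $v\in X$, and $I\setminus J$ contains at least $m$ coordinates of each $v\notin X$. The two sides then determine the corresponding vectors $\xi_v$, so
\begin{align}
\lambda_\C(J)&\geq m\rank g[U\cap X,W\setminus X]\nonumber\\
&\quad+m\rank g[U\setminus X,W\cap X]=m\,\tau_G(X).\label{generic}
\end{align}

Take an optimal cubic tree on $I$. For each $v$, choose an edge with at least $m$ coordinates of $v$ on each side. Both sides of this edge determine $\xi_v$, so $\sigma(\C)\geq m$. Subdivide the edge and attach a leaf $v$, and afterwards prune the old leaves. Each edge of the new tree either ends at a leaf, where $\tau_G\leq1$, or comes from an old edge. In the second case, the side containing $v$ holds at least $m$ coordinates of $v$, for every $v$, and (\ref{generic}) applies. Thus $\sigma(\C)\geq m\cdot\mmw(G)$. Placing each pendant vertex next to its neighbor shows that $\mmw(G^+)\leq\mmw(G)$.
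\end{IEEEproof}

A tree has maximum matching width $1$: root it, and join the subtrees below each vertex to that vertex one at a time. Theorem \ref{thm_mm} and Lemma \ref{lem_tree} therefore give
\begin{equation}\label{sandwich}
\sigma(\C)\leq t(\C)\leq\max\bigl(1,\tfrac32\sigma(\C)\bigr).
\end{equation}

\section{The Tradeoff Between Cycles and Complexity}\label{sec_trade}
\subsection{Counting Cycles}
Lemmas \ref{lem_cut} and \ref{lem_tree} suggest the following graph parameter.

\begin{definition}
In a cubic tree on $E(G)$, the \textit{cost} of a node displaying $(A_1,A_2,A_3)$ is $\frac12\sum_i|\partial A_i|$. The least $h\geq3$ such that some cubic tree on $E(G)$ has all costs at most $h$ is denoted $h(G)$.
\end{definition}

A vertex contributes $0$, $1$, or $3/2$ to the cost according as it meets one, two, or three of the parts. Graphs with at most three edges have $h=3$, and deleting an edge cannot increase $h$.

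\begin{proposition}\label{prop_ops}
Let $G$ be connected.
\begin{enumerate}
\item[(a)] $h(G)$ is at most the largest value of $h$ on a block of $G$.
\item[(b)] Let $E(G)$ be divided into sets $A$ and $B$ sharing exactly two vertices. Form $G_A$ and $G_B$ from $A$ and $B$ by adding a new edge $f$ between those vertices. Then $h(G)\leq\max(h(G_A),h(G_B))$.
\item[(c)] If $G-e$ is $2$-connected, then $h(G)\leq h(G-e)+1$.
\item[(d)] If $G-v$ is $2$-connected, then $h(G)\leq h(G-v)+3/2$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
To attach something \textit{beside} a leaf $f$ is to join it to a new node subdividing the tree edge at $f$, or to $f$ itself if the tree has no edge.

(a) If two graphs share only a vertex $v$, join their trees beside leaves incident with $v$. Old costs are unchanged. Only the two ends of one edge contribute at a new node, so its cost is at most $3$.

(b) Glue the two trees together at the leaves $f$. No cost increases.

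(c) Attach $e=xy$ beside a leaf $f$ incident with $x$. At an old node only the contribution of $y$ changes, and it rises by at most $1$. At the new node the ends of $f$ contribute at most $3$, and $y$ contributes at most $1$ if it is not one of them.

(d) Attach each edge $vu$ beside an old leaf incident with $u$. At an old node only the contribution of $v$ is new. At a new node only $v$ and the ends of one old edge contribute, giving at most $9/2$.
\end{IEEEproof}

By (b), subdividing an edge cannot increase $h$. In particular, cycles and thetas have $h=3$.

\begin{proposition}\label{prop_count}
Let $G$ be $2$-connected and not a cycle. For every edge $e$,
\begin{equation}\label{count}
N(G,e)\geq2^{h(G)-2}\quad\mbox{and}\quad N(G)+1\geq2^{h(G)-1}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
By induction on the number of edges. Write $h=h(G)$. Every edge lies in a theta, which settles the case $h=3$. Assume $h>3$, and consider the first inequality.

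Suppose that $E(G)$ can be divided as in Proposition \ref{prop_ops}(b) with $|A|,|B|\geq2$. Both $G_A$ and $G_B$ are $2$-connected and have fewer edges than $G$. One of them, say $G_A$, has $h(G_A)\geq h>3$ and so is not a cycle. If $e\in A$, replacing $f$ by a fixed path in $B$ shows that $N(G,e)\geq N(G_A,e)$. If $e\in B$, that path can be chosen through $e$, and $N(G,e)\geq N(G_A,f)$. The induction hypothesis applies in both cases.

Otherwise, $G$ is simple and $3$-connected. Let $e=xy$, and let $u_1,\ldots,u_d$ be the other neighbors of $x$, so that $d\geq2$. Form $G_i$ by adding a new edge $e_i=u_iy$ to the $2$-connected graph $G-x$. Each $G_i$ is $2$-connected, is not a cycle, and has fewer edges than $G$. Moreover,
\begin{equation}
N(G,e)=\sum_{i=1}^dN(G_i,e_i)\geq\sum_{i=1}^d2^{h(G_i)-2}.
\end{equation}
If $d=2$, deleting one edge of $G$ leaves a subdivision of $G_i$, so $h(G_i)\geq h-1$. If $d\geq3$, then $h(G_i)\geq h(G-x)\geq h-3/2$, and $d>2^{3/2}$. In either case the sum is at least $2^{h-2}$.

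For the second inequality, write $G$ as a $2$-connected graph $G'$ together with an ear, and let $e$ be an edge of the ear. Since $G$ is not a theta, $G'$ is not a cycle. Also $h(G')\geq h-1$. Hence
\begin{equation}
N(G)+1=N(G')+1+N(G,e)\geq2^{h-2}+2^{h-2},
\end{equation}
as required.
\end{IEEEproof}

\subsection{The Logarithmic Cycle Bound}
\begin{theorem}\label{thm_log}
If $\C$ has a $q^m$-ary graphical model with $N$ cycles, then
\begin{equation}
t(\C)\leq m\bigl(1+\log_2(N+1)\bigr).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $N\geq3$, and form $G$ from the model by completing each half-edge to a pendant edge. Lemmas \ref{lem_cut}(a) and \ref{lem_tree} give $t(\C)\leq m\,h(G)$. A block of $G$ which is an edge or a cycle has $h=3\leq1+\log_2(N+1)$. Every other block obeys the same bound by Proposition \ref{prop_count}, and Proposition \ref{prop_ops}(a) completes this case.

The case $N=0$ is immediate. If $N$ is $1$ or $2$, the model contains no theta, so its cycles share at most one vertex. Delete an edge from each cycle, choosing it incident with the shared vertex if there is one, and relay its variable along the rest of that cycle. This adds at most $m$ to the dimension of each edge on the route, and at most $m$ to both the dimension and the redundancy of each interior vertex. No edge or interior vertex belongs to both routes, so $t(\C)\leq2m$.
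\end{IEEEproof}

\subsection{A Sharper Constant}
The proof of Proposition \ref{prop_count} pays a full unit of cost for each two-way choice made by a path. In a linear arrangement, the unused edge at such a choice can be made to cross a given cut only about half of the time. A three-way choice still costs one unit, and this leads to logarithms to the base $3$. The next lemma makes the idea precise, and is proved in the appendix.

\begin{definition}
A simple graph is \textit{$p$-thin} if each of its $2$-connected blocks $B$ has distinct vertices $x,y$ with $P_B(x,y)\leq p$.
\end{definition}

\begin{lemma}\label{lem_order}
There is an absolute constant $c$ with the following property. Let $2\leq D\leq a$ and $p\geq1$. Let $H$ be $p$-thin, with vertex weights $\mu(v)\in[0,2a]$ of total $\mu(H)$, and set
\begin{equation}
\Theta=1+\bigl(\mu(H)+D\log_2p\bigr)/a.
\end{equation}
Then $V(H)$ has an ordered partition $A_1,A_2,\ldots$ such that, for all $i$,
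\begin{align}
\tau_H(A_1\cup\cdots\cup A_i)&\leq\log_3p+c\,\Theta,\label{prefix}\\
\tau_H(A_i)+\mu(A_i)&\leq3a+\log_Dp+c\,\Theta.\label{part}
\end{align}
\end{lemma}

The parts are then decomposed recursively. The weights keep their boundaries from growing, a device familiar from the construction of tree decompositions by Robertson and Seymour \cite{RS}.

\begin{theorem}\label{thm_three}
If $\C$ has a $q^m$-ary graphical model with $N$ cycles, then
\begin{equation}
t(\C)\leq m\left(\log_3N+O\!\left(\frac{\log N}{\log\log N}\right)\right)
\end{equation}
as $N\to\infty$, where the implied constant is absolute.
\end{theorem}
\begin{IEEEproof}
Let $G$ be the simple graph underlying the model; merging parallel edges does not affect $\tau$. Set $p=N+1$ and $L=\log_2p$. The ends of an edge are joined by at most $p$ paths, so every subgraph of $G$ is $p$-thin. Take $D=L^{1/4}$ and $a=L^{3/4}$, and define
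\begin{align}
w&=\log_3p+3cL^{1/2},\\
s&=3L^{3/4}+4L/\log_2L+3cL^{1/2}.
\end{align}
Let $N$ be so large that $D\geq2$ and $s+1\leq L$. Whenever $\mu(H)\leq L$, it follows that $\Theta\leq3L^{1/2}$, so the right sides of (\ref{prefix}) and (\ref{part}) are at most $w$ and $s$.

The claim is that every nonempty $A\subseteq V(G)$ with $\tau_G(A)\leq s$ is the leaf set of a rooted binary tree with two properties. The leaves below any node form a set with $\tau_G\leq w+s+1$, and every internal node has a child whose set has $\tau_G\leq s$.

The proof is by induction on $|A|$, the case $|A|=1$ being trivial. Choose $v\in A$ and let $A'=A\setminus\{v\}$. Some set $S$ of at most $s+1$ vertices meets all edges crossing $A'$. Apply Lemma \ref{lem_order} to $H=G[A'\cup S]$, with $\mu$ the indicator function of $S$. For every $X\subseteq V(H)$,
\begin{equation}
\tau_G(X\cap A')\leq\tau_H(X)+|X\cap S|.
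\end{equation}
Indeed, an edge leaving $X\cap A'$ ends in one of three places. If it ends in $V(H)\setminus X$, it crosses $X$ in $H$. If it ends in $X\setminus A'$, that end is in $X\cap S$. If it ends outside $H$, its other end is in $X\cap S$.

The sets $A_i\cap A'$ therefore have $\tau_G\leq s$, and their initial unions have $\tau_G\leq w+s+1$. The nonempty ones have trees by induction. Joining these trees one at a time in order, and finally joining $v$, proves the claim.

Take $A=V(G)$, suppress the root, and replace each leaf by a tree on the visible variables at that vertex. By Lemma \ref{lem_cut}, the three state dimensions at any node sum to at most $m(2(w+s+1)+s)$. Lemma \ref{lem_tree} gives $t(\C)\leq m(w+2s+1)$.
\end{IEEEproof}

\subsection{A Converse}
The logarithmic order cannot be improved for any field or any complexity. The construction is a protograph code \cite{Th}, and its analysis uses three published results.
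\begin{enumerate}
\item A connected loopless cubic graph has, for every $m$, an $m$-fold covering all of whose new adjacency eigenvalues are at most $2\sqrt2$ \cite{HPS}.
\item In a cubic graph on $M$ vertices with second eigenvalue at most $2\sqrt2$, at least $(3-2\sqrt2)|X|(M-|X|)/M$ edges cross any vertex set $X$ \cite{AM}.
\item A loopless graph $G$ containing a cycle has the same branchwidth as its cycle matroid \cite{HM,MT}. In the present normalization, the code $\C$ of $\F_q$-valued flows on $G$ has $\sigma(\C)=\bw(G)-1$.
\end{enumerate}

\begin{theorem}\label{thm_conv}
For every $q$, every $m\geq1$, and every even $n\geq2$, there is a code $\C$ with
\begin{equation}
t(\C)\geq nm/27-1
\end{equation}
which has a $q^m$-ary model containing fewer than $2^{n/2+1}$ cycles.
\end{theorem}
\begin{IEEEproof}
Apply the first result twice, starting from two vertices joined by three edges. This yields a cubic graph $G$ on $n$ vertices and an $m$-fold covering $\widetilde G$ of $G$, both with second eigenvalue at most $2\sqrt2$. Orient $\widetilde G$ and let $\C$ be its code of flows.

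To model $\C$, subdivide each edge of $G$ once. A subdividing vertex carries the $m$ visible variables lying above its edge and copies them to both sides, so its constraint has dimension $m$. An original vertex enforces the $m$ conservation equations lying above it, so its constraint has redundancy at most $m$. The model is $q^m$-ary with $X_T=n/2+2$, and (\ref{cyclespace}) bounds its number of cycles.

Set $M=nm$. By (\ref{sandwich}) and the third result, it suffices to show that $\bw(\widetilde G)\geq M/27$. Every cubic tree on $E(\widetilde G)$ displays a set $A$ such that $A$ and its complement each contain at least $M/2$ edges. Suppose that $b=|\partial A|<M/27$, and let $X$ be the set of vertices incident with at least two edges of $A$.

Counting incidences gives $M\leq2|A|\leq3|X|+b$, so $|X|\geq26M/81$. The same holds for the complement of $X$. An edge crossing $X$ is, at one of its ends, the only edge in its class, so at most $b$ edges cross $X$. The second result then gives
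\begin{equation}
b\geq(3-2\sqrt2)\,\frac{26\cdot55}{81^2}\,M>\frac M{27},
\end{equation}
which is a contradiction.
\end{IEEEproof}

An \textit{$r^{th}$-root reduction} is a $q^m$-ary model for a code with $t(\C)\geq rm$. Theorems \ref{thm_log} and \ref{thm_three}, together with Theorem \ref{thm_conv} for $n=28(r+1)$, answer the questions of the introduction.

\begin{corollary}\label{cor_root}
For all $q$, $m$, and integers $r\geq1$, the least number $N^\star$ of cycles in an $r^{th}$-root reduction, taken over all codes, satisfies
\begin{equation}
2^{r-1}-1\leq N^\star<2^{14r+15}.
\end{equation}
Moreover, $N^\star\geq3^{\,r-O(r/\log r)}$ as $r\to\infty$, uniformly in $q$ and $m$.
\end{corollary}

\subsection{Interpretation of the Bounds}
\subsubsection{Comparison with the TI-CSB}
By (\ref{cyclespace}), Theorem \ref{thm_log} is never weaker than (\ref{ticsb}). It can be exponentially stronger: the complete bipartite graph $K_{2,n}$ has $X_T=n$ but only $\binom n2$ cycles. The requirement of $2^{r-1}-1$ cycles agrees with $\binom r2$ for $r\leq3$ and exceeds it for all $r\geq4$.

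As an illustration, $t(\C)$ is estimated in \cite{HC} to be $256$ for the binary image of the $[255,223,33]$ Reed-Solomon code. Under that estimate, the number of cycles known to be necessary in a $2^8$-ary model rises from $496$ to $2^{31}-1$.

\subsubsection{Comparison with Bounds for Sparse Graphs}
Gaspers \cite{Ga} showed that the vertices of a simple cubic graph can be ordered so that at most $(0.14+o(1))|V|$ edges cross each initial segment. Since $|V|=2X_T-4$, Lemmas \ref{lem_cut} and \ref{lem_tree} give $t(\C)\leq(0.28+o(1))mX_T$ for models on such graphs. This is better than Theorem \ref{thm_three} when $N$ is close to its maximum value $2^{X_T-1}-1$. Theorem \ref{thm_conv} shows, however, that a bound in terms of $X_T$ alone can improve on (\ref{ticsb}) only by a constant factor.

\subsubsection{On Cartesian Products}\label{sec_prod}
The clause of \cite{HC} which admits product constraints at a single vertex can be read in two ways.

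Suppose first that the coordinates of one hidden variable may belong to different factors, as they do in an example in the appendix of \cite{HC}. Every code then has a cycle-free $q^2$-ary model. To see this, place the product of all constraints of a Tanner graph at the center of a star. For each edge of the Tanner graph, add a leaf which receives the two ends of that edge as one $q^2$-ary variable and equates them. Under this reading $t(\C)\leq2$, so Theorems \ref{thm_log} and \ref{thm_three} hold trivially and there is no tradeoff to study.

Suppose instead that each variable must belong to a single factor. Draw the factors as separate vertices, and reconnect any resulting components by bridges of dimension zero. This does not increase $X_T$ and takes trees to trees. Hence $t(\C)$ is the quantity studied here, and Theorem \ref{thm_log}, applied to the separated model, again implies (\ref{ticsb}).

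The cycles must be counted after this separation. Take $m=1$ in Theorem \ref{thm_conv}. Gather the parity checks at one vertex and the repetition constraints at another, and subdivide the $3n$ edges between them. The resulting graph $K_{2,3n}$ displays only $\binom{3n}2$ cycles although $t(\C)\geq n/27-1$, while message passing proceeds exactly as on the original graph.

\section{Conclusion and Future Work}\label{sec_conc}
This work showed that cycles reduce the complexity exponent of a graphical model by at most a factor logarithmic in their number, and that this order is attained for every field and every complexity. The quadratic cycle requirement of the TI-CSB is thereby replaced by an exponential one.

The main remaining problem is the constant. The largest possible value of $t(\C)/(m\log_2N)$ lies asymptotically between $2/27$ and $\log_32\approx0.631$, and neither value is expected to be exact. The analogous constant for the pathwidth of cubic graphs is also unknown \cite{Ga}. It would further be interesting to know whether equality in Theorem \ref{thm_mm} can be approached over the binary field, and how many cycles are needed by specific algebraic codes.

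\appendix[Proof of Lemma \ref{lem_order}]
Fix $D$ and $a$, and proceed by induction on $|V(H)|$. If $H$ is disconnected, it suffices to concatenate the partitions of its components, so assume that $H$ is connected. The proof deletes the vertices of a carefully chosen path until the weight of the remaining graph can be split. It then applies induction to the remainder and arranges the deleted material at random on its two sides.

\subsection{Two Observations}
First, if $B$ is $2$-connected and $P_B(x,y)\leq p$ for some $x\neq y$, then every subgraph of $B$ is $p$-thin. Indeed, let $B'\subseteq B$ be $2$-connected. Menger's theorem gives two disjoint paths from $\{x,y\}$ to $B'$ which meet $B'$ only at their ends $x'$ and $y'$. They extend distinct $x'$--$y'$ paths in $B'$ to distinct $x$--$y$ paths in $B$.

For the second observation, let $Q$ be connected with weights $\nu$. Call $Q$ \textit{ready} if $\nu(Q)\leq2a$, or if there is a vertex $z$ such that every component of $Q-z$ has weight at most $\nu(Q)-a$. Given a block $B$ of $Q$, let $\phi(v)$ be the vertex of $B$ nearest to $v$. The \textit{fibers} $\phi^{-1}(z)$ are connected, and each edge outside $B$ lies within one fiber.

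\textit{If $Q$ is not ready, then it has a $2$-connected block all of whose fibers have weight less than $a$.} To see this, note that each $Q-z$ has a component $K_z$ of weight greater than $\nu(Q)-a>\nu(Q)/2$. Choose $z$ with $|K_z|$ least, and let $B$ be the block containing an edge from $z$ to $K_z$. For $z'\in B-z$, the set $K_{z'}$ must meet $B$, since otherwise it would be a proper subset of $K_z$. Thus for every vertex $z'$ of $B$, including $z$, the fiber of $z'$ is the complement of $K_{z'}$ and has weight less than $a$. Since $\nu(Q)>2a$, the block has at least three vertices.

\subsection{Growing a Path}
Connected subgraphs $Q_0\supset Q_1\supset\cdots$ are constructed, starting from $Q_0=H$. Each vertex $v$ of $Q_j$ \textit{represents} a subset of $V(H)$ containing $v$, initially $\{v\}$. Tokens will be placed on vertices of $H$. The weight $\nu_j(v)$ is the $\mu$-weight of the set represented by $v$, plus the number of tokens on that set at the start of step $j$.

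If $Q_j$ is ready, stop and set $\ell=j$. Otherwise, let $B_j$ be a block given by the second observation, with nearest-vertex map $\phi_j$, and carry out step $j$ as follows.

\subsubsection{Choice of Terminals}
For $j=0$, choose distinct $x_0,y_0\in B_0$ with $p_0=P_{B_0}(x_0,y_0)\leq p$.

For $j\geq1$, the construction below gives $Q_j=B_{j-1}-x_{j-1}$. Set $y_j=\phi_j(y_{j-1})$. Let $d_{j-1}$ be the number of edges $x_{j-1}u$ of $B_{j-1}$ with $\phi_j(u)\neq y_j$. There is at least one, since otherwise $y_j$ would be a cut vertex of $B_{j-1}$. Choose one of these edges which minimizes $P_{B_j}(\phi_j(u),y_j)$. Set $x_j=\phi_j(u)$, and let $p_j$ be the minimum.

The other $d_{j-1}-1$ edges are the \textit{side edges} of $x_{j-1}$, and their ends in $Q_j$ are their \textit{heads}. If $d_{j-1}\leq D$, place a token on each head.

Any of the $d_{j-1}$ edges $x_{j-1}u$, together with any $\phi_j(u)$--$y_j$ path in $B_j$, can be completed through two fibers to an $x_{j-1}$--$y_{j-1}$ path in $B_{j-1}$. Distinct choices give distinct paths, so
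\begin{equation}\label{branch}
p_{j-1}\geq d_{j-1}p_j.
\end{equation}

\subsubsection{Deletion}
Let $V_j$ be the union of the sets represented by the vertices of
\begin{equation}
\phi_j^{-1}(x_j)\cup\bigl(\phi_j^{-1}(y_j)\setminus\{y_j\}\bigr).
\end{equation}
Set $Q_{j+1}=B_j-x_j$. The vertex $y_j$ keeps its set, and every other vertex of $Q_{j+1}$ now represents the union of the sets represented by its fiber.

At most $D\leq a$ tokens are placed in one step. All weights $\nu_{j+1}(v)$ are therefore at most $2a$. Likewise, the $\mu$-weight of $V_j$ plus its number of tokens is at most $3a$, and $V_j$ receives no tokens later.

When the process stops, set $p'=p_{\ell-1}$, or $p'=p$ if $\ell=0$. The graph $Q_\ell$ is $p'$-thin by the first observation. Side edges have been defined for $x_0,\ldots,x_{\ell-2}$, and (\ref{branch}) gives
\begin{equation}\label{budget}
\prod_{j\leq\ell-2}d_j\leq p/p'.
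\end{equation}
Hence there are at most $D\log_2(p/p')$ tokens, and at most $\log_D(p/p')$ indices $j$ with $d_j>D$.

\subsection{Bounding a Cut}
The sets $V_0,\ldots,V_{\ell-1}$ and the sets represented by the vertices of $Q_\ell$ partition $V(H)$. Call these sets \textit{units}, and let $X$ be a union of units. An index $j\leq\ell-2$ is a \textit{break} of $X$ if exactly one of $V_j$ and $V_{j+1}$ lies in $X$. When $\ell\geq1$, the index $\ell-1$ is always counted as a break, and $y_\ell$ denotes $y_{\ell-1}$.

Let $\beta(X)$ be the number of breaks, and let $\gamma(X)$ be the number of vertices $x_j$ with a side edge crossing $X$. Then
\begin{equation}\label{cut}
\tau_H(X)\leq\tau_{Q_\ell}\bigl(X\cap V(Q_\ell)\bigr)+3\beta(X)+\gamma(X).
\end{equation}

To prove this, it suffices to consider a crossing edge which is neither in $Q_\ell$ nor a side edge, and to show that it meets $\{x_i,y_i,y_{i+1}\}$ for some break $i$. The edge was discarded at some step $j$, and so lies within a fiber of $\phi_j$ or is an edge of $B_j$ at $x_j$. Since its ends are in different units, there are three possibilities.
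\begin{itemize}
\item It is incident with $x_{\ell-1}$. Then take $i=\ell-1$.
\item It joins $x_j$ to $V_{j+1}$, where $j\leq\ell-2$. Then $j$ is a break.
\item It joins $V_j$ to a vertex $y\in\{y_j,y_{j+1}\}$. Let $l\leq\ell-1$ be the last index with $y_l=y$. Either $l=\ell-1$ or $y\in V_{l+1}$, so some $i$ with $j\leq i\leq l$ is a break. The indices at which the terminal equals $y$ are consecutive, and hence $y\in\{y_i,y_{i+1}\}$.
\end{itemize}

\subsection{The Parts}
If $\nu_\ell(Q_\ell)\leq2a$, take $V(Q_\ell)$ as a single part. Otherwise, let $z$ be a vertex showing that $Q_\ell$ is ready. Every component $K$ of $Q_\ell-z$ is $p'$-thin and satisfies
\begin{equation}
\nu_\ell(K)+D\log_2p'\leq\mu(H)+D\log_2p-a.
\end{equation}
Its value of $\Theta$ is thus at most $\Theta-1$. List $\{z\}$ first, followed by the partitions of the components given by induction.

In both cases, this is an ordered partition of $V(Q_\ell)$ whose initial unions $Y$ and parts $A$ satisfy
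\begin{align}
\tau_{Q_\ell}(Y)&\leq\log_3p'+c(\Theta-1)+1,\label{inner1}\\
\tau_{Q_\ell}(A)+\nu_\ell(A)&\leq3a+\log_Dp'+c(\Theta-1)+1.\label{inner2}
\end{align}
Replace each part $A$ by the union $\widehat A$ of the sets represented by its vertices, and call these the \textit{inner parts}. The required partition consists of the inner parts and $V_0,\ldots,V_{\ell-1}$.

An inner part has at most one break, and $\gamma(\widehat A)$ is at most its number of tokens plus $\log_D(p/p')$. By (\ref{cut}),
\begin{equation}
\tau_H(\widehat A)+\mu(\widehat A)\leq\tau_{Q_\ell}(A)+\nu_\ell(A)+\log_D(p/p')+3.
\end{equation}
The set $V_j$ has at most three breaks. A side edge crossing $V_j$ either belongs to $x_j$ or has its head in $V_j$. Hence
\begin{equation}
\tau_H(V_j)+\mu(V_j)\leq3a+\log_Dp+10.
\end{equation}
Together with (\ref{inner2}), these bounds give (\ref{part}) for $c\geq10$.

\subsection{The Ordering}
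If $\ell=0$, then (\ref{inner1}) already gives (\ref{prefix}). Otherwise, let $n_2$ and $n_3$ count the indices $j\leq\ell-2$ with $d_j=2$ and $d_j\geq3$, respectively. Call the single side edge at an index with $d_j=2$ \textit{light}. Divide $V_0,\ldots,V_{\ell-1}$ into $g\leq n_2/50+1$ consecutive \textit{runs}, numbered in order, such that at most $50$ light edges originate in each run. Regard the sequence of inner parts as run $g+1$.

Start with run $g+1$. For $\rho=g,g-1,\ldots,1$, toss a fair coin and accordingly place run $\rho$ at the front or the back of the current sequence, keeping its internal order. Every initial union $X$ of the resulting sequence has $\beta(X)\leq g+1$. It remains to bound the number of light edges crossing $X$.

Specify a \textit{position} by a run $\rho$ and an initial segment of that run. A position determines an initial union $X$ for each outcome of the coins, and every initial union arises in this way. Fix a position. A light edge has its head in the run where it originates or in a later one. Light edges originating after run $\rho$ therefore do not cross $X$, and run $\rho$ itself contributes at most $50$.

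Consider a light edge originating in a run $\rho'<\rho$. If its head is in the same run, it does not cross $X$. Otherwise, whether its head is in $X$ is decided by the coins of the runs after $\rho'$, while whether its origin is in $X$ is decided by coin $\rho'$. Conditioned on the coins tossed before coin $\rho'$, it crosses $X$ with probability $1/2$.

Let $Z$ be the number of crossing light edges which originate before run $\rho$. Each run contributes a quantity between $0$ and its number of light edges, with conditional mean at most half that number. The squares of these numbers sum to at most $50n_2$. For $n_2\geq1$ and $\theta=5\sqrt{n_2\ln(2n_2+3)}$, the Hoeffding--Azuma inequality \cite{Ho} gives
\begin{equation}
\Pr\{Z>n_2/2+\theta\}\leq e^{-2\theta^2/(50n_2)}=\frac1{2n_2+3}.
\end{equation}
The variable $Z$ depends on the position only through $\rho$ and the set of light-edge heads in the chosen initial segment. There are thus at most $n_2+g+1\leq2n_2+2$ distinct such variables, and some outcome of the coins has $Z\leq n_2/2+\theta$ at every position. This is also true when $n_2=0$.

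For that outcome, every initial union $X$ satisfies
\begin{align}
3\beta(X)+\gamma(X)&\leq n_3+0.56\,n_2+\theta+56\nonumber\\
&\leq n_3+n_2\log_32+c_1\nonumber\\
&\leq\log_3(p/p')+c_1.
\end{align}
Here $c_1$ is an absolute constant, because $\log_32>0.56$ and $\theta=o(n_2)$, and the last line follows from (\ref{budget}). Combining this with (\ref{cut}) and (\ref{inner1}) proves (\ref{prefix}) for $c=\max(10,c_1+1)$. \hfill$\blacksquare$

\end{document}
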